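\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pb}[thm]{Problem}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Fq}{{\mathbf F}_q}
\newcommand{\Fp}{{\mathbf F}_p}

\begin{document}

\title{On Klein's resolvent problem\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that, in every positive characteristic,
radicals suffice to remove $\sqrt n$ parameters
from the general equation of degree $n$.
\end{abstract}

Klein's resolvent problem \cite{Kl} asks for the least
number of parameters to which a Tschirnhaus transformation
can reduce the general equation of degree $n\geqq5$.
The answer depends on the accessory irrationalities
admitted in the transformation; see \cite{FKW}.
If none are admitted, it is the essential dimension of the
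symmetric group, which is at most $n-3$ \cite{BR}.
In odd characteristic, it is at most $n-4$ for infinitely
many $n$ \cite{ER1}.
If radicals are admitted, Brauer's method \cite{Br} with the
estimates in \cite{Woo} removes a number of parameters of the order
of $\log\log n$ in characteristic $0$.
The bounds in \cite{Wol} and \cite{Su}, which admit
non-solvable accessory equations, remove a number of the
order of $\log n/\log\log n$.

We prove in Theorem \ref{thm1} that, in any characteristic $p>0$,
solvable accessory equations reduce the number of parameters to at most
$$n-2-\lfloor\sqrt{n-2}\rfloor.$$
A similar bound holds for every perfect group with a faithful irreducible
orthogonal or symplectic representation in characteristic $p$.
In Theorem \ref{thm2}, we admit algebraic functions of $d$
variables and remove at least $\sqrt{d(n-2)/6}-d/2$ parameters.
These are upper bounds and fall short of a complete solution:
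we do not determine the least number of parameters,
and the method gives nothing in characteristic $0$.

The idea is to impose the vanishing of the power sums of degrees
$p^j+1$ of the roots, instead of those of consecutive degrees.
The degrees grow exponentially, but each of these forms is
diagonalized on a line by two linear conditions.
Hence Leep's induction for systems of quadratic forms \cite{Le},
a refinement of Brauer's diagonalization, applies to them.
For Theorem \ref{thm2}, we replace the line by the span of
Frobenius iterates of two vectors.
The equations restricted to this span have few distinct coefficients,
and we count these coefficients, as Hilbert counted the
parameters of an auxiliary cubic surface in \cite{Hi}.
The forms that we use define the Coxeter varieties of
classical groups \cite{Lu}.
Edens and Reichstein \cite{ER2} used hypersurfaces of this kind
to bound resolvent degrees in small characteristics.

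\medskip

We fix a field $k$ of characteristic $p>0$.
The fields $K$ and $L$ below are extensions of $k$.
For a finite Galois extension $L/K$ with group $G$,
the essential dimension $\ed(L/K)$ is the minimum of the
transcendence degrees over $k$ of the $G$-stable subfields
$k\subset L_0\subset L$ on which $G$ acts faithfully.

We call a field $K$ {\em solvably closed} if it is perfect
and has no non-trivial abelian extension.
Such a field contains an algebraic closure of $\Fp$,
and every quadratic equation and every equation $T^m=a$ over $K$
has a root in $K$.
Every finite Galois group over $K$ is perfect.
For $d\geqq1$, we call a solvably closed field $K$ {\em $d$-closed}
if it contains an algebraic closure of $k(c_1,\ldots,c_d)$
for all $c_1,\ldots,c_d\in K$; cf.\ \cite{Re}.

Let $n\geqq5$, let $K_n=k(a_1,\ldots,a_n)$ be a rational function field
and let $L_n$ be the splitting field of
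$f=T^n+a_1T^{n-1}+\cdots+a_n$ in an algebraic closure of $K_n$.
Let $K_n^{\rm sol}$ (resp.\ $K_n^{(d)}$) be the smallest
solvably closed (resp.\ $d$-closed) subfield containing $K_n$.
The field $K_n^{\rm sol}$ is the maximal pro-solvable extension
of the perfection of $K_n$.
Thus it is the field generated by radicals, where
Artin--Schreier roots are counted as radicals, as is usual in
characteristic $p$.
The Galois group of $f$ over $K_n^{\rm sol}$ is the
alternating group $A_n$.
Since $K_n^{(d)}$ is normal over $K_n$, the Galois group of $f$
over $K_n^{(d)}$ is either $A_n$ or trivial.
We set
\begin{equation}
e(n)=\ed(L_nK_n^{\rm sol}/K_n^{\rm sol}),\qquad
e_d(n)=\ed(L_nK_n^{(d)}/K_n^{(d)}).
\end{equation}
If $L_0$ is a subfield computing $e(n)$, a generator of
$L_0^{A_{n-1}}$ over $L_0^{A_n}$ is a Tschirnhaus transform of a root of $f$.
Its minimal polynomial has coefficients in a field of
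transcendence degree $e(n)$.
Hence Klein's problem with radicals takes the following form.

\begin{pb}\label{pbK}
Determine $e(n)$, or at least the order of growth of $n-e(n)$.
\end{pb}

We work with more general groups.
Let $q$ be a power of $p$, let $N\geqq2$ and let
$G\subset GL_N(\Fq)$ be a subgroup acting irreducibly on $\Fq^N$.
We assume that $G$ preserves a non-degenerate bilinear form $\beta$
satisfying one of the following conditions:

(O) There is a $G$-invariant quadratic form $Q$ such that
$\beta(x,y)=Q(x+y)-Q(x)-Q(y)$. We set $\varepsilon=1$.

(S) The form $\beta$ is alternating. We set $Q=0$ and $\varepsilon=0$.

\noindent
We then say that $G$ is {\em of type $(N,\varepsilon)$}.
In both cases, $\beta$ is symmetric up to sign and we have
\begin{equation}
Q(x+y)=Q(x)+Q(y)+\varepsilon\beta(x,y),\qquad \beta(x,x)=2Q(x).
\label{eqQ}
\end{equation}

Let $K$ be a solvably closed field and let $L/K$ be a Galois
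extension whose group $G$ is of type $(N,\varepsilon)$.
For $g\in G$ and $x\in L^N$, let ${}^gx$ denote the
Galois action on the coordinates and let $gx$ denote the product by the matrix $g$.
We set
$$M=\{x\in L^N\mid {}^gx=g^{-1}x\text{ for every }g\in G\}$$
and define $F\colon L^N\to L^N$ by $F(x_i)=(x_i^q)$.

\begin{lm}\label{lmM}
{\rm 1.}
The $K$-vector space $M$ has dimension $N$ and $F$ induces a
bijection $M\to M$.
The forms $\beta$ and $Q$ take values in $K$ on $M$, and we have
$\beta(Fx,Fy)=\beta(x,y)^q$ and $Q(Fx)=Q(x)^q$.

{\rm 2.}
Let $x\in M$ be non-zero. Then its coordinates are linearly
independent over $\Fq$, and the vectors $x,Fx,\ldots,F^{N-1}x$
are linearly independent over $L$.
\end{lm}

\begin{proof}
1.
Since $\Fq\subset K$, the rule $x\mapsto g({}^gx)$ defines a
semi-linear action of $G$ on $L^N$ with fixed part $M$.
Galois descent gives $\dim_KM=N$.
The map $F$ commutes with this action and is bijective since $L$ is perfect.
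The remaining assertions hold because $\beta$ and $Q$ are
$G$-invariant and defined over $\Fq$.

2.
The $\Fq$-linear relations among the coordinates of $x$ form a proper
$G$-stable subspace of the dual of $\Fq^N$.
This subspace is $0$ by the irreducibility.
Hence the Moore determinant
\begin{equation}
\Delta(x)=\det(x,Fx,\ldots,F^{N-1}x)
\label{eqD}
\end{equation}
is non-zero.
\end{proof}

We define homogeneous polynomials $h_j$ of degree $q^j+1$ over $\Fq$ by
$$h_0(x)=Q(x),\qquad h_j(x)=\beta(x,F^jx)\quad(j\geqq1).$$
We say that $x\in M$ is {\em $r$-isotropic} if $h_j(x)=0$
for $0\leqq j<r$.
By Lemma \ref{lmM}.1, we have
\begin{equation}
Q(F^ix)=h_0(x)^{q^i},\qquad
\beta(F^ix,F^{i+j}x)=h_j(x)^{q^i}\quad(j\geqq1).
\label{eqshift}
\end{equation}
Further, for $j\geqq0$, if $\beta(u,F^jv)=\beta(u,F^{-j}v)=0$, then
\begin{equation}
h_j(v+tu)=h_j(v)+t^{q^j+1}h_j(u)\qquad(t\in K).
\label{eqdiag}
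\end{equation}
For $j=0$ this follows from (\ref{eqQ}).
For $j\geqq1$, the two mixed terms are multiples of
$\beta(u,F^jv)$ and of $\beta(v,F^ju)=\pm\beta(u,F^{-j}v)^{q^j}$.

\begin{lm}\label{lmed}
Let $1\leqq r\leqq N$ and assume that $M$ contains a non-zero
$r$-isotropic vector. Then we have
$\ed(L/K)\leqq N-\varepsilon-r$.
\end{lm}

\begin{proof}
Let $x$ be such a vector.
The group $G$ is perfect and hence is contained in $SL_N(\Fq)$.
Thus $\Delta(x)$ is an element of $K^\times$.
The polynomial $\Delta$ is homogeneous of degree
$D=1+q+\cdots+q^{N-1}$.
After multiplying $x$ by a $D$-th root of $\Delta(x)^{-1}$,
we may assume $\Delta(x)=1$.

Set $k_0=k\Fq\subset K$ and $L_0=k_0(x_1,\ldots,x_N)$.
This field is $G$-stable by the definition of $M$.
If $g\in G$ acts trivially on $L_0$, then $gx=x$, and
$g=1$ by Lemma \ref{lmM}.2.
It remains to bound the transcendence degree of $L_0$.

The point $x$ satisfies the $r+\varepsilon$ equations
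\begin{equation}
h_j=0\quad(1-\varepsilon\leqq j<r),\qquad \Delta=1.
\label{eqsys}
\end{equation}
For these $j$, the differential of $h_j$ at $x$ is the linear form
$\beta(-,F^jx)$.
These linear forms are independent, by Lemma \ref{lmM}.2 and
the non-degeneracy of $\beta$.
They vanish on the vector $x$, since $x$ is $r$-isotropic.
The differential of $\Delta$ at $x$ takes the value
$D\Delta(x)=1$ on the vector $x$, by Euler's identity.
Hence the differentials of the equations (\ref{eqsys})
are independent at $x$, and we obtain
$${\rm tr.deg}_{k}L_0\leqq\dim_{L_0}\Omega^1_{L_0/k_0}
\leqq N-\varepsilon-r.$$
\end{proof}

The next proposition adapts the induction in \cite{Le} to the forms $h_j$.

\begin{pr}\label{prsol}
Let $r\geqq1$ and let $W\subset M$ be a $K$-subspace of
dimension at least $r^2+\varepsilon$.
Then $W$ contains a non-zero $r$-isotropic vector.
\end{pr}

\begin{proof}
We use induction on $r$, for all $W$ simultaneously.
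Let $r=1$.
In the case (S), every vector is $1$-isotropic.
In the case (O), we have $\dim W\geqq2$, and $Q$ has a non-trivial
zero on $W$ since quadratic equations have roots in $K$.

Assume the assertion for $r$ and let $\dim W\geqq(r+1)^2+\varepsilon$.
Take a non-zero $r$-isotropic vector $v\in W$.
We may assume $h_r(v)\neq0$. The subspace
$$W'=\{u\in W\mid \beta(u,F^iv)=0\text{ for }|i|\leqq r\}$$
has dimension at least $(r+1)^2+\varepsilon-(2r+1)=r^2+\varepsilon$.
Hence it contains a non-zero $r$-isotropic vector $u$,
and we may also assume $h_r(u)\neq0$.
Since $\beta(v,F^rv)\neq0$, we have $v\notin W'$, so that
$v$ and $u$ are linearly independent.
Choose $t\in K$ with
$$t^{q^r+1}=-h_r(v)/h_r(u).$$
By (\ref{eqdiag}), the non-zero vector $v+tu\in W$ is $(r+1)$-isotropic.
\end{proof}

We recall the representation of the alternating group to which we apply this.

\begin{lm}\label{lmAn}
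For $n\geqq5$, the group $A_n$ is isomorphic to a group of type
$$(N,\varepsilon)=
\begin{cases}
(n-1,1)&\text{if }p\nmid n,\\
(n-2,1)&\text{if }p\mid n\text{ and }p\neq2,\\
(n-2,0)&\text{if }p\mid n\text{ and }p=2.
\end{cases}$$
In particular, we have $N-\varepsilon\leqq n-2\leqq N$.
\end{lm}

\begin{proof}
Let $q=p$ and let $S\subset\Fp^n$ be the hyperplane $\sum_ix_i=0$.
Let $V$ be $S$ if $p\nmid n$, and let $V$ be the quotient of $S$ by
the constant vectors if $p\mid n$.
The form $\beta(x,y)=\sum_ix_iy_i$ induces a non-degenerate form on $V$.
If $p\neq2$, we take $Q(x)=\beta(x,x)/2$.
If $p=2$ and $n$ is odd, we take $Q(x)=\sum_{i<j}x_ix_j$.
If $p=2$ and $n$ is even, the form $\beta$ is alternating on $V$.

We show the irreducibility.
Let $R\subset S$ be an $A_n$-stable subspace containing a
non-constant vector $c$.
For a suitable $3$-cycle $\sigma$, the vector $c'=c-\sigma c$ is
non-zero and is supported on the support of $\sigma$.
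After renumbering, we may assume that $c'$ is supported on
$\{1,2,3\}$ and that $c'_3\neq0$.
Then $c'-(3\,4\,5)c'$ is a non-zero multiple of the difference of
two standard basis vectors.
Since $A_n$ is doubly transitive, we obtain $R=S$.
Thus $V$ is irreducible. It is faithful since $\dim V>1$ and $A_n$ is simple.
\end{proof}

\begin{thm}\label{thm1}
{\rm 1.}
Let $K$ be a solvably closed field of characteristic $p>0$
and let $L/K$ be a Galois extension whose group is of type $(N,\varepsilon)$.
Then we have
\begin{equation}
\ed(L/K)\leqq N-\varepsilon-\lfloor\sqrt{N-\varepsilon}\rfloor.
\label{eqthm1}
\end{equation}

{\rm 2.}
For every field $k$ of characteristic $p>0$ and every $n\geqq5$, we have
\begin{equation}
e(n)\leqq n-2-\lfloor\sqrt{n-2}\rfloor<n-\sqrt n.
\end{equation}
\end{thm}

\begin{proof}
1.
Apply Proposition \ref{prsol} to $W=M$ and
$r=\lfloor\sqrt{N-\varepsilon}\rfloor$, and then apply Lemma \ref{lmed}.

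2.
The function $t-\lfloor\sqrt t\rfloor$ is non-decreasing on the
positive integers.
Hence the first inequality follows from 1 and Lemma \ref{lmAn}.
The second follows from
$2+\lfloor\sqrt{n-2}\rfloor>1+\sqrt{n-2}>\sqrt n$.
\end{proof}

The accessory irrationalities cannot be omitted in Theorem \ref{thm1}.1.
Let $p$ be odd, let $N\geqq5$ and let $G=\Omega_N(\Fq)$ be the commutator
subgroup of the orthogonal group of $\sum_ix_i^2$.
It is perfect and of type $(N,1)$, and it contains the group
$({\mathbf Z}/2{\mathbf Z})^{N-1}$ of even sign changes.
The latter has essential dimension $N-1$ over $k$ by \cite{KM}.
Thus the generic $G$-extension has essential dimension at least $N-1$,
while (\ref{eqthm1}) shows that it has essential dimension at most
$N-1-\lfloor\sqrt{N-1}\rfloor$ over the solvable closure.

\medskip

We now admit accessory functions of $d$ variables.
They allow us to solve about $d/4$ new equations at each step of the induction.
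We need to keep track of the effect of $F$ on the linear conditions.
A {\em string of length $\ell\geqq1$} is a system of conditions
on $x\in M$ of the form
$$\beta(x,F^iy)=0\qquad(0\leqq i<\ell)$$
for some $y\in M$.
Let $W\subset M$ be the subspace defined by $w$ strings of
total length $\ell$, and let $s\geqq1$.
In each string, replace $y$ by $F^{-s}y$ and increase the length by $s$.
We obtain $w$ strings of total length $\ell+sw$.
The subspace $W[s]$ that they define satisfies
\begin{equation}
F^i(W[s])\subset W\qquad(0\leqq i\leqq s),
\label{eqW}
\end{equation}
since $\beta(F^ix,F^ay)=\beta(x,F^{a-i}y)^{q^i}$.

\begin{pr}\label{prd}
Let $s\geqq2$ and assume that $K$ is $(4s-4)$-closed.
For $m\geqq1$, set $c_m=sm(3m+5)/2$.
Let $W\subset M$ be defined by $w\geqq0$ strings of total length $\ell$, where
\begin{equation}
\ell+msw+c_m<N.
\label{eqcount}
\end{equation}
Then $W$ contains a non-zero $ms$-isotropic vector.
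\end{pr}

\begin{proof}
We first record the effect of scaling.
Let $v\in M$ and let $J$ be a non-empty finite set of indices.
After multiplying $v$ by an element of $K^\times$, we may assume
that either all the $h_j(v)$ for $j\in J$ vanish or one of them is $1$.
The field that they generate over $\Fq$ is then generated by
$\#J-1$ elements. We say that $v$ is {\em normalized on $J$}.

We use induction on $m$. Let $m=1$.
By (\ref{eqcount}), we have $s<N$ and there is a non-zero $v\in W[s]$.
We normalize it on $\{0,\ldots,2s-1\}$ and consider
$x=\sum_{i=0}^sa_iF^iv$ with $a_i\in K$.
The conditions $h_j(x)=0$ for $0\leqq j<s$ are
$s$ homogeneous equations in $s+1$ unknowns $a_i$.
By (\ref{eqQ}) and (\ref{eqshift}), their coefficients lie in the field
$\Fq(h_0(v),\ldots,h_{2s-1}(v))$.
This field is generated over $\Fq$ by $2s-1\leqq4s-4$ elements,
so $K$ contains its algebraic closure.
Hence the equations have a non-zero solution in $K$.
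The corresponding vector $x$ is non-zero by Lemma \ref{lmM}.2
and belongs to $W$ by (\ref{eqW}).

Assume the assertion for $m$ and assume (\ref{eqcount}) for $m+1$.
Set $r=ms$.
Since $(\ell+sw)+msw+c_m<N$, there is a non-zero $r$-isotropic
vector $v\in W[s]$.
If it is $(r+s)$-isotropic, there is nothing more to prove.
Thus we may assume that the least index $r'$ with $h_{r'}(v)\neq0$ exists
and satisfies $r\leqq r'<r+s$.
Let $W'\subset W[s]$ be defined by the further string
\begin{equation}
\beta(u,F^iv)=0\qquad(|i|\leqq r+2s-2).
\label{eqorth}
\end{equation}
Then $W'$ is defined by $w+1$ strings of total length
$\ell'=\ell+sw+2r+4s-3$.
Since $c_{m+1}=c_m+(3m+4)s$, we have
$$\ell'+ms(w+1)+c_m=\ell+(m+1)sw+c_{m+1}-3<N.$$
Hence $W'$ contains a non-zero $r$-isotropic vector $u$.
We normalize both $v$ and $u$ on $J=\{r,\ldots,r+2s-2\}$ and consider
$$x=x'+x'',\qquad
x'=\sum_{i=0}^{s-1}a_iF^iv,\qquad
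x''=\sum_{i=0}^{s-1}b_iF^iu$$
with $a_i,b_i\in K$. We have $x\in W$ by (\ref{eqW}).

We show that $x\neq0$ if $(a,b)\neq(0,0)$.
If $a=0$, this follows from Lemma \ref{lmM}.2.
Otherwise, let $i_0$ be the least index with $a_{i_0}\neq0$.
For $0\leqq i<s$, we have $1\leqq i_0+r'-i\leqq r+2s-2$,
and we have $i_0+r'-i<r'$ if $i>i_0$.
Thus (\ref{eqshift}) and (\ref{eqorth}) give
$$\beta(x,F^{i_0+r'}v)=a_{i_0}h_{r'}(v)^{q^{i_0}}\neq0.$$

Let $0\leqq j<r+s$.
By (\ref{eqorth}), we have $\beta(x'',F^{\pm j}x')=0$.
Hence (\ref{eqdiag}) gives $h_j(x)=h_j(x')+h_j(x'')$.
By (\ref{eqQ}) and (\ref{eqshift}), this is a homogeneous
polynomial in $(a,b)$ whose coefficients are integral linear
combinations of Frobenius powers of the $h_i(v)$ and $h_i(u)$
for $0\leqq i\leqq j+s-1$.
Since $v$ and $u$ are $r$-isotropic, it vanishes identically for
$j\leqq r-s$. Thus the condition that $x$ be $(r+s)$-isotropic
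consists of the $2s-1$ homogeneous equations
$$h_j(x)=0\qquad(r-s<j<r+s)$$
in $2s$ unknowns.
Their coefficients lie in the field generated over $\Fq$
by the $h_i(v)$ and $h_i(u)$ for $i\in J$.
By the normalization, this field is generated by
$2(\#J-1)=4s-4$ elements, so $K$ contains its algebraic closure.
Hence there is a non-zero solution $(a,b)$ in $K$.
It gives a non-zero $(m+1)s$-isotropic vector in $W$.
\end{proof}

\begin{thm}\label{thm2}
Let $d\geqq4$ and $m\geqq1$, and set $s=\lfloor d/4\rfloor+1$.

{\rm 1.}
Let $K$ be a $d$-closed field of characteristic $p>0$
and let $L/K$ be a Galois extension whose group is of type $(N,\varepsilon)$.
If $N>sm(3m+5)/2$, then we have
$$\ed(L/K)\leqq N-\varepsilon-ms.$$

{\rm 2.}
For every field $k$ of characteristic $p>0$ and every $n\geqq5$, we have
\begin{equation}
e_d(n)\leqq n+\frac d2-\sqrt{\frac{d(n-2)}6}.
\label{eqthm2}
\end{equation}
\end{thm}

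\begin{proof}
1.
Since $4s-4\leqq d$, we may apply Proposition \ref{prd} to $W=M$
with $w=\ell=0$. The assertion then follows from Lemma \ref{lmed}.

2.
Set $\mu=\lfloor\sqrt{2(n-2)/(3s)}\rfloor-1$.
We claim that $e_d(n)\leqq n-2-\mu s$.
If $\mu\leqq0$, this follows from Theorem \ref{thm1}.1 and
Lemma \ref{lmAn} when the Galois group of $f$ over $K_n^{(d)}$ is $A_n$,
and it is clear when the group is trivial.
If $\mu\geqq1$, we have
$$\mu s<\frac{s\mu(3\mu+5)}2<\frac{3s(\mu+1)^2}2\leqq n-2.$$
The claim is again clear if the Galois group is trivial,
and it follows from 1 and Lemma \ref{lmAn} if the group is $A_n$.
Finally, since $d/4<s\leqq d/4+1$, we have
$$\mu s>\sqrt{\frac{2s(n-2)}3}-2s>\sqrt{\frac{d(n-2)}6}-\frac d2-2.$$
This proves (\ref{eqthm2}).
\end{proof}

\end{document}
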